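\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title[$p$-adic Stein surfaces]{Quadratic forms and Brauer classes on $p$-adic Stein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete nonarchimedean field of characteristic zero, $X$ a connected normal quasi-Stein surface over $K$ and $F$ the field of meromorphic functions on $X$. If $K$ is a finite extension of $\Q_p$, for any prime $p$, we show that the $u$-invariant of $F$ is $16$. If $K$ is algebraically closed, we solve the period-index problem for $F$: the index of every Brauer class equals its period. In this case the $u$-invariant is $4$. We deduce that the cohomological $2$-dimension of $F$ is $4$ in the first case and $2$ in the second.
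\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field. Its $u$-invariant $u(F)$ is the supremum of the dimensions of the anisotropic quadratic forms over $F$. The period of a class in the Brauer group $\Br(F)$ is its order, and its index is the degree of the division algebra representing it. To compute $u(F)$ and to bound the index in terms of the period are two basic problems on the arithmetic of $F$. For function fields of surfaces over an algebraically closed field of characteristic zero, A.J. de Jong \cite{deJong} proved that period and index agree. For function fields of $p$-adic curves with $p\neq 2$, Parimala-Suresh \cite{PS} proved $u=8$, and Harbater-Hartmann-Krashen \cite{HHK} gave a proof by patching. Using work of D.R. Heath-Brown \cite{HB}, D. Leep \cite{Leep} then obtained the value $2^{d+2}$ for $p$-adic function fields in $d$ variables and all $p$.

\vskip8pt

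The same problems arise for the field of meromorphic functions on a Stein space. Such a field has infinite transcendence degree, and the divisor of a single function may have infinitely many components and singularities of unbounded complexity. Over the complex numbers the case of curves goes back to M. Artin, and the case of surfaces was settled recently by O. Benoist \cite{Benoist}. His proof compares Galois cohomology with singular cohomology and uses that a Stein surface has the homotopy type of a two dimensional complex. Over a nonarchimedean field V. Mehmeti has proved local-global principles for projective and affinoid curves \cite{Mehmeti1} and around certain fibres of relative curves \cite{Mehmeti2}. We know of no result in the literature on either problem for noncompact Stein surfaces in this setting, not even for the affine plane or the open bidisc.

\vskip8pt

In this article we treat all connected normal surfaces $X$ which are quasi-Stein in the sense of R. Kiehl \cite{Kiehl}. Besides the two examples just named, these include Drinfeld's symmetric space of dimension two and its connected finite \'etale coverings. Let $K$ be the ground field, of characteristic zero, and $F$ the field of meromorphic functions on $X$. Our first main result (Thm. \ref{thm-u}) says that $u(F)=16$ if $K$ is finite over $\Q_p$, including $p=2$, and that $u(F)=4$ if $K$ is algebraically closed. The second (Thm. \ref{thm-pi}) says that period and index agree in $\Br(F)$ if $K$ is algebraically closed, for instance if $K=\C_p$. There is no condition on the ramification of the class, and its period may be divisible by the residue characteristic.

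\vskip8pt

The article is organized as follows. We exhaust $X$ by affinoids $X_n$, solve each problem on $X_n$, and then make the solutions compatible. Sect. \ref{sec-prelim} contains two approximation lemmas. In sect. \ref{sec-affinoid} we show that a finite Galois extension of the function field of $X_n$ comes from a field of transcendence degree at most two over $K$. The theorems of Leep and de Jong therefore apply on $X_n$. This step is related to the algebraization theorems of R. Elkik \cite{Elkik} and O. Gabber (\cite{ILO}, Exp. V) and to Y. Hu's treatment of Laurent series in three variables \cite{Hu}.

The main work, in sect. \ref{sec-stein}, is the passage from $X_n$ to $X_{n+1}$. A given solution on $X_n$ differs from an auxiliary solution on $X_{n+1}$ along a curve in $X_n$. Such a curve need not extend to $X_{n+1}$, and neither need its divisor class. We arrange that the curve has a single equation and perturb the data until this equation extends. What remains is a problem over the function fields of the extended curve, where sect. \ref{sec-affinoid} applies once more. For quadratic forms this gives a Runge theorem for isotropic vectors. For division algebras it gives an extension theorem for twisted sheaves with trivial determinant. The use of such sheaves and of their elementary transformations along curves is familiar from the work of de Jong and M. Lieblich \cite{deJong}, \cite{Lieblich}.

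\vskip8pt

At the end we determine the cohomological $2$-dimension of $F$ and list the cases that our method leaves open.

\section{Preliminaries on normal affinoid domains}\label{sec-prelim}

Throughout, $K$ is a field of characteristic zero, complete for a nontrivial nonarchimedean absolute value. Our reference for affinoid algebras is \cite{BGR}.

A finite module over an affinoid algebra has a canonical Banach topology, in which submodules are closed and linear maps are continuous (loc.cit., 3.7.3). By the open mapping theorem, for a linear map $\lambda:M\to N$ of such modules there is a constant $c$ such that every $y\in\lambda(M)$ has a preimage of norm at most $c\|y\|$. Summing a geometric series gives the following \emph{perturbation principle}: if $\lambda'$ maps $M$ into $\lambda(M)$ and $\|\lambda'-\lambda\|<1/c$, then $\lambda'(M)=\lambda(M)$, and the same constant $c$ works for $\lambda'$.

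\vskip8pt

Let $C$ be a normal affinoid domain of dimension two with field of fractions $Q$. By a \emph{prime} of $C$ we always mean a prime ideal $\p$ of height one. We write $v_\p$ for its valuation and $\kappa(\p)$ for its residue field. A finite module that vanishes at all primes is killed by an ideal of finite codimension over $K$, and such an ideal is contained in no prime.

A \emph{lattice} in a finite dimensional $Q$-vector space is a finite reflexive $C$-submodule that spans it. A lattice is the intersection of its localizations at the primes, and finitely many of these may be changed arbitrarily. Let $M$ be a finite torsion free module and $\Sigma$ a finite set of primes. The semilocalization of $M$ at $\Sigma$ is dense in $\prod_{\p\in\Sigma}\hat M_\p$. So any element of this product can be approximated by an element of $M$, up to a factor which is a unit at $\Sigma$. We refer to this as \emph{weak approximation}.

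A map $\Phi:M\to N$ of finite torsion free modules is \emph{polynomial} if it is the restriction of a polynomial map $M\otimes Q\to N\otimes Q$. For $v,m_1,\dots,m_k\in M$ the polynomial $\Phi(v+\sum t_im_i)$ then has its coefficients in $N$, as one sees by interpolation at points of $K^k$. The next lemma is a version of the implicit function theorem of J.-C. Tougeron \cite{Tougeron}.

\begin{lem}\label{lem-ift}
Let $\Phi:M\to N$ be polynomial, let $v\in M$, and let $\af$ be an ideal that kills the cokernel of the differential $d\Phi_v$. For every sufficiently small $y\in\af^2N$ there is $v'\in M$ with
\[\Phi(v')=\Phi(v)+y,\qquad d\Phi_{v'}(M)=d\Phi_v(M),\]
and $v'$ tends to $v$ as $y$ tends to $0$.
\end{lem}
\begin{proof}
Choose generators $m_1,\dots,m_k$ of $M$ and write
\[\Phi\Big(v+\sum t_im_i\Big)=\Phi(v)+\lambda(t)+\rho(t),\]
where $\lambda$ is linear and $\rho$ has no terms of degree $\leq1$. The map $\lambda$ sends $\af^{\oplus k}$ onto $N':=\af\, d\Phi_v(M)$. Let $c$ be a constant for this surjection as above. We have $\rho(\af^{\oplus k})\subseteq\af^2N\subseteq N'$. Put $t^{(0)}=0$ and let $t^{(j+1)}-t^{(j)}\in\af^{\oplus k}$ be a preimage of
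\[y_j:=y-\lambda(t^{(j)})-\rho(t^{(j)})\in N'\]
of norm at most $c\|y_j\|$. Then $y_{j+1}=\rho(t^{(j)})-\rho(t^{(j+1)})$. The Lipschitz constant of $\rho$ is arbitrarily small near $0$. So for small $y$ the sequence converges to some $t\in\af^{\oplus k}$ with $\|t\|\leq c\|y\|$, and $v'=v+\sum t_im_i$ solves the equation. The map $d\Phi_{v'}-d\Phi_v$ is small and takes values in $\af N\subseteq d\Phi_v(M)$. The perturbation principle gives the equality of images.
\end{proof}

A \emph{Runge pair} $R\subseteq S$ consists of two normal affinoid domains of dimension two such that $Sp(S)$ is an affinoid subdomain of $Sp(R)$ and $R$ is dense in $S$. The extension is flat, and $S/\p S$ is reduced for every prime $\p$ of $R$, cf. \cite{BGR}, 7.3.2. Hence a prime of $S$ either lies over $0$, or lies over a prime of $R$ with ramification index one. For a finite $R$-module $M$ we put $M_S:=M\otimes_RS$.

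\begin{lem}\label{lem-interpol}
Let $R\subseteq S$ be a Runge pair, $M$ a finite torsion free $R$-module, $\af\subseteq S$ an ideal of finite codimension and $v\in M_S$. There are elements $w\in M$ arbitrarily close to $v$ with $w-v\in\af M_S$. Given finitely many prime ideals $\p$ of $R$ of height $\leq 1$ and a proper submodule of each $M_\p$, we may choose $w$ outside all these submodules.
\end{lem}
\begin{proof}
The map from $M$ to the finite dimensional space $M_S/\af M_S$ has dense image. It is therefore onto and has a $K$-linear section $s$. If $w_1\in M$ is close to $v$, then so is $w=w_1+s(v-w_1)$, and $w-v\in\af M_S$.

The ideal $\af\cap R$ has finite codimension. So each of the given submodules meets $(\af\cap R)M$ in a proper $K$-subspace. Choose $m\in(\af\cap R)M$ outside these subspaces and replace $w$ by $w+tm$, where $t\in K$ is small and avoids a finite set.
\end{proof}

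\section{Function fields of affinoid curves and surfaces}\label{sec-affinoid}

In this section $Q$ is the field of fractions of an affinoid domain of dimension $d\in\{1,2\}$.

\begin{prop}\label{prop-alg}
Let $L/Q$ be a finite Galois extension with group $G$. There is a $G$-stable subfield $L_0\subseteq L$, finitely generated and of transcendence degree at most $d$ over $K$, on which $G$ acts faithfully.
\end{prop}
\begin{proof}
By Noether normalization $Q$ is finite over the field of fractions of a Tate algebra $T=K\langle x_1,\dots,x_d\rangle$. The integral closure $B$ of $T$ in $L$ is finite over $T$, and $G$ acts on it $T$-linearly. Choose $z\in B$ with trivial stabilizer. Let $P\in T[Z]$ be its minimal polynomial and $\delta=P'(z)$. Then $\delta$ divides a nonzero element of $T$ in $B$. After a change of coordinates in $T$, it divides a Weierstrass polynomial $\omega\in T'[x_d]$, where $T'=K\langle x_1,\dots,x_{d-1}\rangle$ (\cite{BGR}, 5.2).

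Divide the coefficients of $P$ by $\omega^2$ and approximate the quotients by polynomials. This gives arbitrarily small $P_1\in T[Z]$ with $\deg P_1<\deg P$ such that $P+\omega^2P_1$ has coefficients in $T'[x_d]$. Write $P(z+\delta t)=\delta^2(t+t^2P_2(t))$ with $P_2\in B[t]$. Then $z+\delta t$ is a root of $P+\omega^2P_1$ if
\[t=-t^2P_2(t)-(\omega/\delta)^2P_1(z+\delta t).\]
For small $P_1$ this equation has a small solution $t\in B$, by the contraction principle. Having trivial stabilizer is an open condition. So we may assume that $z$ is integral over $T'[x_d]$. If $d=1$, we take $L_0=K(x_1,Gz)$.

Let $d=2$ and write $x=x_1$. Every nonzero element of $T'=K\langle x\rangle$ is a polynomial times a unit. Hence the normal domain $B_1=B\otimes_{K[x]}K(x)$ contains $k_1=\Frac(T')$. We have $k_1\cap B=T'$. Consider the triples $(k,y,z)$ in which
\begin{itemize}
\item $k$ is a finitely generated field extension of $K(x)$ inside $k_1$,
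\item $y\in B_1$ is fixed by $G$,
\item $z\in B_1$ has trivial stabilizer and is integral over $k[y]$.
\end{itemize}
We have just found such a triple, with $y=x_2$. Take one for which $k$ has minimal transcendence degree. It suffices to show that $k$ is algebraic over $K(x)$, for then $L_0=k(y,Gz)$ has the required properties.

Suppose that $s\in k$ is transcendental over $K(x)$. Choose a $K(x)$-derivation $\theta$ of $k$ with $\theta(s)=1$. Let $A$ be the integral closure of $k[y]$ in $k(y,Gz)$. It is a $G$-stable subring of $B_1$. It is normal and of finite type and dimension $\leq1$ over $k$, hence smooth over $k$. Therefore $\theta$ extends to a derivation of $A$. After averaging we may assume that it commutes with $G$.

Choose a finite $G$-stable set of generators of the $k$-algebra $A$ containing $y$ and $z$. Write their images under $\theta$ as polynomials in these generators, and fix an integral equation for $z$ over $k[y]$. Let $k_0$ be a finitely generated $K(x)$-algebra with field of fractions $k$ which contains $s$ and all the coefficients that occur. After inverting one element, $k_0$ is stable under $\theta$. The $k_0$-algebra $A_0$ generated by the chosen generators is then stable under $\theta$ and $G$. Now multiply $s,y,z$, the derivation $\theta$ and a finite $G$-stable set of generators of $A_0$ over $K(x)$ by suitable nonzero elements of $K[x]$. We obtain a finitely generated $K[x]$-algebra $A_1\subseteq B$, stable under $\theta$ and $G$, with
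\[s,y,z\in A_1,\qquad A_1\otimes_{K[x]}K(x)=A_0,\qquad 0\neq\theta(s)\in K[x].\]

Lift $\theta$ to a polynomial ring that maps onto $A_1$. The lift is a bounded operator for the Gauss norm of any radius. So there is a constant $c$ with $\|\theta^j(a)\|=O(c^j)$ in $B$ for every $a\in A_1$. For small $t\in T'$ the series
\[\psi(a)=\sum_{j\geq0}\frac{t^j}{j!}\,\theta^j(a)\]
therefore defines a $G$-equivariant homomorphism of $K[x]$-algebras $A_1\to B$. It extends to $\psi:A_0\to B_1$. Since $\theta$ preserves $k_0\cap A_1\subseteq T'$ and $T'$ is closed in $B$, we have $\psi(k_0)\subseteq k_1$. For small $t$ the element $\psi(z)$ has trivial stabilizer. Thus $(\Frac\psi(k_0),\psi(y),\psi(z))$ is again a triple as above.

Finally, $\psi(s)=s+t\,\theta(s)$. By Weierstrass division and the density of $K[x]$ in $T'$, there are arbitrarily small $t$ with $\psi(s)\in K[x]$. For such $t$ the nonzero element $s-\psi(s)$ of $k_0$ lies in the kernel of $\psi$. So $\psi(k_0)$ has smaller transcendence degree than $k$, a contradiction.
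\end{proof}

From now on we assume that $K$ is a finite extension of $\Q_p$ or is algebraically closed. We put
\[h:=8\ \text{ in the first case},\qquad h:=2\ \text{ in the second case}.\]
We use the following theorems on a finitely generated extension $Q_0/K$ of transcendence degree at most $d\in\{1,2\}$. One has $u(Q_0)\leq2^{d-1}h$, by \cite{Leep} in the first case and by the Tsen-Lang theorem in the second. If $K$ is algebraically closed, then $\Br(Q_0)=0$ for $d=1$ by Tsen's theorem, and period and index agree in $\Br(Q_0)$ for $d=2$ by \cite{deJong}.

\begin{prop}\label{prop-affinoid}
We have $u(Q)\leq h$ if $d=1$ and $u(Q)\leq2h$ if $d=2$. If $K$ is algebraically closed, then $\Br(Q)=0$ for $d=1$, and period and index agree in $\Br(Q)$ for $d=2$.
\end{prop}
\begin{proof}
In Prop. \ref{prop-alg} put $Q_0=L_0^G\subseteq Q$. The projection from the absolute Galois group of $Q$ to $G$ factors through the absolute Galois group of $Q_0$. So any finitely many classes in $H^*(Q,\Z/r)$ come from such a field $Q_0$. For the square classes of the coefficients of a diagonal form, this shows that the form is defined over $Q_0$. If $K$ is algebraically closed, then $H^2(-,\Z/r)$ is the $r$-torsion of the Brauer group. So a class of period $r$ comes from a class in $\Br(Q_0)$ killed by $r$. The assertions follow from the theorems just quoted.
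\end{proof}

\section{Meromorphic functions on Stein surfaces}\label{sec-stein}

Let $X$ be a connected normal rigid space of dimension two over $K$. We assume that $X$ is \emph{quasi-Stein}: it has an admissible affinoid covering $X_1\subseteq X_2\subseteq\cdots$ for which the maps $\Os(X_{n+1})\to\Os(X_n)$ have dense image. Passing to the components that contain a fixed point, we may assume that all $X_n$ are connected. Then $\Os(X_{n+1})\subseteq\Os(X_n)$ is a Runge pair. We put
\[F:=\Frac\Os(X),\qquad F_n:=\Frac\Os(X_n).\]

By \cite{Kiehl}, Satz 2.4, the global sections of a coherent sheaf on $X$ are dense in its sections over $X_n$. The denominators of an element of $\bigcap_nF_n$ form a nonzero coherent ideal, which therefore has a nonzero global section. Hence
\begin{equation}\label{eq-inter}
F=\bigcap_nF_n,
\end{equation}
that is, $F$ is the field of all meromorphic functions on $X$.

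\subsection{Isotropic vectors}\label{sub-iso}
Let $m=2h+1$ and fix nonzero $a_1,\dots,a_m\in\Os(X)$. We consider
\[q(z)=\sum_{i=1}^m a_iz_i^2,\qquad b(z,z')=q(z+z')-q(z)-q(z').\]
Let $C$ be one of the rings $\Os(X_n)$ and $Q$ its field of fractions. Let $\Bc$ be the finite set of primes of $C$ dividing $a_1\cdots a_m$. For any prime $\p$ let $\nu_\p\in\{0,1\}$ be the parity shared by the majority of the numbers $v_\p(a_i)$. Define lattices
\[N=\{f\in Q: v_\p(f)\geq\nu_\p\text{ for all }\p\},\qquad
E=\{z\in Q^m: a_iz_i^2\in N\text{ for all }i\}.\]
The forms $q$ and $b$ take values in $N$ on $E$. Both lattices are compatible with the base change $\Os(X_{n+1})\subseteq\Os(X_n)$, because this extension is unramified at all primes.

Reduction modulo $\p$ gives a quadratic form $\bar q$ over $\kappa(\p)$ with values in the line $N_\p/\p N_\p$. Its rank is at least $h+1$, and equals $m$ if $\p\notin\Bc$. Note that $u(\kappa(\p))\leq h$ by Prop. \ref{prop-affinoid}.

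We call $v\in E$ \emph{regular at $\p$} if $b(v,\cdot):E_\p\to N_\p$ is onto. We call a pair $(v,e)$ regular at $\p$ if $(b(v,\cdot),b(e,\cdot)):E_\p\to N_\p\oplus N_\p$ is onto. For $\p\notin\Bc$ this means that $\bar v\neq0$, respectively that $\bar v,\bar e$ are linearly independent. \emph{Regular} means regular at every prime.

\begin{lem}\label{lem-exist}
The lattice $E$ contains a nonzero isotropic vector which is regular at all primes in $\Bc$.
\end{lem}
\begin{proof}
For $\p\in\Bc$ the nondegenerate part of $\bar q$ is isotropic. By Hensel's lemma $\hat E_\p$ contains an isotropic vector which is regular at $\p$. By Prop. \ref{prop-affinoid} the form $q$ is isotropic over $Q$. Its nonzero isotropic vectors thus form a smooth $Q$-rational variety. The $Q$-points of such a variety are dense in the product of its points over the completions of $Q$ at $\Bc$. Approximate the local vectors by a $Q$-point and clear denominators by an element which is a unit at $\Bc$.
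\end{proof}

The next lemma puts isotropic vectors into general position by means of Eichler transformations.

\begin{lem}\label{lem-move}
Let $v\in E$ be a nonzero isotropic vector.

(i) If $v$ is regular at $\Bc$, it is a limit of regular isotropic vectors of $E$.

(ii) If $v$ and $e\in E$ are regular, then $v$ is a limit of isotropic vectors $v'\in E$ such that $(v',e)$ is regular.
\end{lem}
\begin{proof}
Both parts use the following construction. Let $\Sigma$ be a finite set of primes such that, for each $\p\in\Sigma$, some $v_0\in Qv\cap E_\p$ is regular at $\p$. Choose $w\in E$ such that $b(v,w)$ is nonzero and generates $b(v,E_\p)$ for all $\p\in\Sigma$. Then $H=Qv+Qw$ is a hyperbolic plane. Put
\[v^*=\frac{1}{b(v,w)}\Big(w-\frac{q(w)}{b(v,w)}\,v\Big),\qquad W=H^\perp\cap E,\]
so that $q(v^*)=0$ and $b(v,v^*)=1$. For $\p\in\Sigma$ the element $b(v_0,w)$ generates $N_\p$. Hence $E_\p$ is the orthogonal sum of $C_\p v_0+C_\p w$ and $W_\p$, and the rank of $\bar q$ on $W_\p/\p W_\p$ is two less than the rank of $\bar q$. For $y\in W$ and $t\in K^\times$ the vector
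\[v_t=v+ty-t^2q(y)v^*\]
is isotropic, and $b(v_t,v^*)=1$. If $q(y)v^*\in E$, then $v_t$ lies in $E$ and tends to $v$ as $t\to0$. At all but finitely many primes we have
\begin{equation}\label{eq-good}
N_\p v^*\subseteq E_\p .
\end{equation}
At such a prime $q(y)v^*\in E_\p$, and $v_t$ is regular.

(i) Let $\Sigma$ be the set of primes at which $v$ is not regular. It is finite and disjoint from $\Bc$, so the construction applies. Let $\Sigma'$ be the set of primes outside $\Sigma$ at which (\ref{eq-good}) fails. For $\p\in\Sigma$ the module $\hat W_\p$ contains an isotropic vector with nonzero reduction, because $m-2>h$. By weak approximation choose $y\neq0$ close to such a vector at the primes in $\Sigma$ and close to $0$ at the primes in $\Sigma'$. Then $q(y)v^*\in\p E_\p$ for $\p\in\Sigma\cup\Sigma'$. Modulo $\p$ we have $v_t\equiv ty$ for $\p\in\Sigma$ and $v_t\equiv v$ for $\p\in\Sigma'$. Thus $v_t$ lies in $E$ and is regular.

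(ii) The vectors $v_t$ in (i) are not proportional to $v$, so we may assume $e\notin Qv$. Let $\Sigma$ be the finite set of primes at which $(v,e)$ is not regular. Since $v$ is regular, the construction applies and (\ref{eq-good}) holds on $\Sigma$. A $K$-vector space is not a finite union of proper subspaces. So we may choose $w$ with $e\notin H$, and then $y_0\in W$, regular at $\Sigma$, with $e\notin H':=H+Qy_0$. Here we use that $W$ has rank at least $3$ and that $\bar q$ has rank at least $h-1\geq 1$ on its reductions at $\Sigma$.

Let $\Sigma'$ be the finite set of primes outside $\Sigma$ which lie in $\Bc$, or violate (\ref{eq-good}), or for which $\bar e$ lies in the reduction of $H'\cap E_\p$. Put $y=cy_0$, where $c\in C$ is a unit at $\Sigma$ and vanishes to high order at $\Sigma'$. Then $v_t\in E$. We check that $(v_t,e)$ is regular. For $\p\in\Sigma'$ we have $v_t\equiv v$. For $\p\in\Sigma$ the reduction of $b(e,\cdot)$ is a nonzero multiple of that of $b(v,\cdot)$. It therefore vanishes on $W_\p$, whereas $b(v_t,\cdot)$ restricts there to $t\,b(y,\cdot)$, which has nonzero reduction. At any other prime, $\bar v_t$ is a nonzero vector in the reduction of $H'\cap E_\p$, and this space does not contain $\bar e$.
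\end{proof}

\subsection{The $u$-invariant}
We now prove the Runge theorem announced in the introduction. Put $R=\Os(X_{n+1})$ and $S=\Os(X_n)$, and let $E,N,\Bc$ refer to $R$.

\begin{prop}\label{prop-runge}
Every regular isotropic vector $v\in E_S$ is a limit of regular isotropic vectors of $E$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem-exist} and \ref{lem-move}(i) there is a regular isotropic $e\in E$. It remains regular over $S$. By Lemma \ref{lem-move}(ii) we may assume that $(v,e)$ is regular over $S$. Let $U\subseteq E$ be the kernel of $b(e,\cdot)$.

\emph{Step 1: we arrange that $b(e,v)$ is defined over $R$.} Consider the polynomial map
\[\Phi=(q,b(e,\cdot)):E_S\longrightarrow N_S\oplus N_S.\]
The cokernel of $d\Phi_v$ is killed by an ideal $\af$ of finite codimension. Lemma \ref{lem-interpol} gives $w_0\in E$ close to $v$, with $w_0-v\in\af^2E_S$, such that
\[f:=b(e,w_0)\]
is nonzero and generates $N_\p$ for all $\p\in\Bc$. Apply Lemma \ref{lem-ift} with $y=(0,f-b(e,v))$. After an arbitrarily small change of $v$ we have $q(v)=0$ and $b(e,v)=f$, and $(v,e)$ is still regular. In particular $v-w_0\in U_S$. From now on $v$, $w_0$ and $f$ are fixed.

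\emph{Step 2: there is $g\in U$ such that $\gamma:=q(g)/f$ lies in $R$ and
\[J:=Sf+S\,b(v,g)\]
has finite codimension in $N_S$.} Let $\Sigma$ be the finite set of primes of $R$ at which $f$ does not generate $N$. The two requirements impose conditions only at $\Sigma$ and at the primes of $S$ above $\Sigma$. Let $\p\in\Sigma$. Then $\p\notin\Bc$, and $\bar U=U_\p/\p U_\p$ is the orthogonal complement of $\bar e$. The form $\bar q$ on $\bar U$ has radical $\kappa(\p)\bar e$ and rank $m-2>h\geq2$. Its zero locus is therefore an irreducible rational variety which spans $\bar U$. So its rational points are not contained in a finite union of proper subspaces.

For each of the finitely many primes $\q$ of $S$ over $\p$, the functional $b(v,\cdot)$ is nonzero on $\bar U\otimes\kappa(\q)$, because $(v,e)$ is regular. Hence $\bar q$ has a zero in $\bar U\setminus\kappa(\p)\bar e$ on which none of these functionals vanishes. Hensel's lemma lifts it to an isotropic vector of $\hat U_\p$. Weak approximation at $\Sigma$ now gives $g$.

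\emph{Step 3: the approximation.} Let $\bfr$ be the annihilator of $N_S/J$. Lemma \ref{lem-interpol}, applied to $v-w_0\in U_S$, gives $w\in w_0+U$ close to $v$ with $w-v\in\bfr U_S$. Then $b(e,w)=f$, and both $q(w)$ and $b(w-v,g)$ are small elements of $\bfr N_S\subseteq J$. By the perturbation principle the linear equation
\begin{equation}\label{eq-lin}
\sigma\, q(w)=\alpha\, b(w,g)+\beta f
\end{equation}
has a solution in $S^3$ with $\sigma=1$, where $\alpha$ and $\beta$ tend to $0$ as $w$ tends to $v$.

By flatness the module of solutions of (\ref{eq-lin}) over $S$ is the base change of the module of solutions over $R$. For $\p\in\Bc$ the triple $(1,0,q(w)/f)$ is a solution over $R_\p$. So by Lemma \ref{lem-interpol} there is a solution $(\sigma,\alpha,\beta)\in R^3$, close to $(1,0,0)$ in $S^3$, such that $\sigma$ is a unit at $\Bc$. The vector $w'=\sigma w-\alpha g$ satisfies
\[b(e,w')=\sigma f,\qquad q(w')=(\sigma\beta+\gamma\alpha^2)f.\]
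Consequently
\[v':=\sigma w'-(\sigma\beta+\gamma\alpha^2)\,e\in E\]
is isotropic. It is close to $v$ in $E_S$. It is nonzero and regular at $\Bc$, since $b(e,v')=\sigma^2f$. An application of Lemma \ref{lem-move}(i) over $R$ completes the proof.
\end{proof}

For the lower bound it suffices to look at one point of $X$.

\begin{lem}\label{lem-lower}
There is an anisotropic Pfister form of dimension $2h$ over $F$.
\end{lem}
\begin{proof}
Let $\xi$ be a regular point of $X_1$ with residue field $K'$. The ring $\Os(X)$ embeds into the completed local ring at $\xi$, and by density it maps onto the quotient by the square of the maximal ideal. So this completion is $K'[[t_1,t_2]]$ with $t_1,t_2\in\Os(X)$. Over $K'$ there is an anisotropic Pfister form of dimension $h/2$, namely the norm form of the quaternion division algebra, respectively $\langle1\rangle$. Lift it to a Pfister form $q_0$ with entries in $\Os(X)$. By Springer's theorem on complete discretely valued fields (\cite{Lam}, Ch. VI), the form $q_0\otimes\langle1,t_1\rangle\otimes\langle1,t_2\rangle$ is anisotropic over $K'((t_1))((t_2))\supseteq F$.
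\end{proof}

We can now prove our first main result.

\begin{theo}\label{thm-u}
Let $F$ be the field of meromorphic functions on a connected normal quasi-Stein surface over $K$. If $K$ is a finite extension of $\Q_p$, then $u(F)=16$. If $K$ is algebraically closed of characteristic zero, then $u(F)=4$.
\end{theo}
\begin{proof}
By Lemma \ref{lem-lower} it suffices to show that the form $q$ of subsect. \ref{sub-iso} is isotropic over $F$. Let $E_n$ be the lattice $E$ over $\Os(X_n)$. Choose norms $\|\cdot\|_n$ for which the restriction maps $E_{n+1}\to E_n$ have norm at most one. Lemmas \ref{lem-exist} and \ref{lem-move} give a regular isotropic $v_1\in E_1$. Prop. \ref{prop-runge} then gives regular isotropic vectors $v_n\in E_n$ with
\[\|v_{n+1}-v_n\|_n<2^{-n}\|v_1\|_1.\]
The sequence converges in every $E_n$. Its limit $z=(z_1,\dots,z_m)$ is nonzero and isotropic, and $z_i\in F$ by (\ref{eq-inter}).
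\end{proof}

\subsection{Period and index}
In this subsection $K$ is algebraically closed. Let $\Delta$ be a central division algebra over $F$ of degree $\delta$ and period $r$. We will construct a right $\Delta$-module of dimension $r\delta$ over $F$. By Prop. \ref{prop-affinoid} each algebra $\Delta\otimes_FF_n$ has a right module of dimension $r\delta$ over $F_n$. Our task is to choose compatible lattices in these modules.

\vskip8pt

We first fix orders. Choose a basis of $\Delta$ which contains $1$ and has structure constants in $\Os(X)$. It spans an $\Os(X)$-order $\Ac^0$. For $C=\Os(X_n)$ let $\Bc$ now be the finite set of primes dividing the discriminant of $\Ac^0$. At all other primes $\Ac^0$ is an Azumaya algebra. At $\p\in\Bc$ we start from $\Ac^0\otimes C_\p$ and iterate the operation
\[\Lambda\longmapsto\{x: x\rad\Lambda\subseteq\rad\Lambda\}.\]
The resulting chain of orders becomes stationary, and an order fixed by this operation is hereditary (\cite{Reiner}, \S39). The operation commutes with extensions of discrete valuation rings of ramification index one and residue characteristic zero. So we obtain reflexive orders $\Ac_n\supseteq\Ac^0$ over the rings $\Os(X_n)$, hereditary at every prime and compatible with base change.

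A \emph{model} on $X_n$ is an $\Ac_n$-stable lattice $P$ in a right $\Delta\otimes F_n$-module of dimension $r\delta$. Homomorphisms of models are understood to be $\Ac_n$-linear. The \emph{type} of $P$ is the family of isomorphism classes of the $P_\p$ for $\p\in\Bc$. These modules are projective, so they are determined by their quotients modulo the radical. Thus the types on $X_n$ form a nonempty finite set. Base change makes these sets into a projective system, and its limit is nonempty. We fix an element of the limit and call its members the \emph{chosen} types.

For $\p\notin\Bc$ the completion of $\Ac_n$ at $\p$ is a matrix algebra, since $\Br(\kappa(\p))=0$ by Prop. \ref{prop-affinoid}. By Morita equivalence $\hat P_\p$ corresponds to a free $\hat C_\p$-module of rank $r$, and homomorphisms of models correspond to $r\times r$ matrices. Ranks and rows of homomorphisms at $\p$ will refer to these matrices.

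\vskip8pt

Next we define determinants. This is where the period enters. The algebra $\Delta^{\otimes r}$ is split, so we may fix an element $\epsilon\in\Delta^{\otimes r}$ of rank one. Let $P$ be a model and $V=P\otimes F_n$. The algebraic group of automorphisms of $V$ acts on $V^{\otimes r}\epsilon$. Over a splitting field this is the $r$-th tensor power of the standard representation of $GL_r$. So there is a unique line $\det V\subseteq V^{\otimes r}\epsilon$ on which the group acts by the reduced norm. Let $\det P$ be the intersection of $\det V$ with the reflexive hull of $P^{\otimes r}$. This is a lattice of rank one. It is functorial in $P$ and compatible with base change, localization and completion at a prime.

Let $\varphi:P'\to P$ be a homomorphism of models. By functoriality, at $\p\notin\Bc$ the map $\det\varphi$ is the determinant of the corresponding matrix, up to a unit. If $P'$ and $P$ have the same type, they are isomorphic at every prime. In that case $\varphi$ is an isomorphism at a prime exactly when $\det\varphi$ is. We call a model \emph{admissible} if it has the chosen type and its determinant is free.

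\begin{lem}\label{lem-adm}
There is an admissible model on every $X_n$.
\end{lem}
\begin{proof}
Let $P$ have the chosen type. Take a nonzero $s\in\det P$ which generates $\det P$ at $\Bc$. At each of the finitely many primes $\p$ where $s$ is not a generator, the Morita equivalence gives a sublattice of $P_\p$ with determinant $C_\p s$. Replace $P_\p$ by this sublattice.
\end{proof}

\begin{prop}\label{prop-extend}
Every admissible model on $X_n$ is isomorphic to the restriction of an admissible model on $X_{n+1}$.
\end{prop}
\begin{proof}
Put $R=\Os(X_{n+1})$ and $S=\Os(X_n)$. Let $P'$ be the given model, and let $P$ be any admissible model on $X_{n+1}$. Put $M=\Hom(P',P_S)$. A choice of bases of the two determinants gives a polynomial map $\det:M\to S$, homogeneous of degree $r$.

\emph{Step 1: there is $\varphi\in M$ such that $f:=\det\varphi$ is a nonzero element of $R$, is a unit at the primes of $R$ in $\Bc$, and $\varphi$ has rank $r-1$ modulo every prime of $S$ dividing $f$.} Choose $\varphi_0\in M$ with $\det\varphi_0\neq0$. Choose $\varphi_1\in M$ such that $\det\varphi_1$ is nonzero and is a unit at all primes dividing $\det\varphi_0$, and such that the reduced characteristic polynomial of $\varphi_1^{-1}\varphi_0$ is separable. This is possible, because each condition asks that a nonzero polynomial function on the $K$-vector space $M$ does not vanish. The polynomial
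\[D(t)=\det(\varphi_0+t\varphi_1)\in S[t]\]
is separable, and it is nonzero modulo every prime. Choose $t\in K$ such that $D(t)$ is nonzero and is a unit at the finitely many primes dividing the resultant of $D$ and $D'$. Then no prime divides both $D(t)$ and $D'(t)$. The differential of $\det$ at $\varphi=\varphi_0+t\varphi_1$ sends $\varphi$ to $rD(t)$ and $\varphi_1$ to $D'(t)$. So its image is an ideal $\af$ of finite codimension.

By Lemma \ref{lem-interpol} there is a nonzero $f\in R$ close to $\det\varphi$, congruent to it modulo $\af^2$, which is a unit at $\Bc$. By Lemma \ref{lem-ift} we may change $\varphi$ so that $\det\varphi=f$ while the image of the differential remains $\af$. The primes of $S$ dividing $f$ do not divide the discriminant. At such a prime the differential is given by the adjugate matrix, which therefore has nonzero reduction. This proves the claim.

\emph{Step 2: we describe the image of $\varphi$ by a congruence.} Let $\Sigma$ and $\Sigma_S$ be the sets of primes of $R$ and of $S$ dividing $f$. Put $\Lambda=\End(P)$. For $\p\in\Sigma$ we identify $\hat\Lambda_\p$ with the algebra of $r\times r$ matrices over $\hat R_\p$, and we use the induced identifications at $\Sigma_S$. By weak approximation there is $\eta\in\Lambda$ which, at every $\p\in\Sigma$, is congruent modulo $f$ to a unit times $\mathrm{diag}(1,0,\dots,0)$. For $x\in\Lambda_S$ consider the model
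\[P_S(x)=\{z\in P_S:\eta xz\in fP_S\}.\]
It agrees with $P_S$ outside $\Sigma_S$. At $\q\in\Sigma_S$ it corresponds to the kernel modulo $f$ of the first row of $x$.

The model $\varphi(P')$ also agrees with $P_S$ outside $\Sigma_S$. At $\q\in\Sigma_S$ the matrix of $\varphi$ has elementary divisors $1,\dots,1,f$ by Step 1. So its image is the kernel modulo $f$ of a unimodular row. By weak approximation there is $x\in\Lambda_S$, with unimodular first row at all $\q\in\Sigma_S$, such that
\[\varphi(P')=P_S(x).\]

\emph{Step 3: we replace $x$ by an element of $\Lambda$.} The right ideals
\[I=\eta x\Lambda_S+f\Lambda_S\ \subseteq\ \eta\Lambda_S+f\Lambda_S\]
agree at every prime of $S$. So their quotient is killed by an ideal $\bfr$ of finite codimension. Lemma \ref{lem-interpol} gives $x'\in\Lambda$ close to $x$, with $x'-x\in\bfr\Lambda_S$, whose first row is unimodular at all $\p\in\Sigma$. Then $\eta(x'-x)$ is a small element of $I$. By the open mapping theorem there is a small $y\in\Lambda_S$ with
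\[\eta x'\equiv\eta x(1+y)\pmod{f\Lambda_S}.\]
As $y$ is small, $1+y$ is an automorphism of $P_S$. It maps $P_S(x')$ onto $P_S(x)$.

Now put $P_1=\{z\in P:\eta x'z\in fP\}$. By flatness $P_1\otimes_RS=P_S(x')\cong P'$. The model $P_1$ agrees with $P$ outside $\Sigma$, so it has the chosen type. At $\Sigma$ it is the kernel modulo $f$ of a unimodular row, whence $\det P_1=f\det P$. Thus $P_1$ is admissible.
\end{proof}

Our second main result follows by gluing.

\begin{theo}\label{thm-pi}
Let $K$ be algebraically closed of characteristic zero, and let $F$ be the field of meromorphic functions on a connected normal quasi-Stein surface over $K$. The index of every class in $\Br(F)$ equals its period.
\end{theo}
\begin{proof}
Lemma \ref{lem-adm} and Prop. \ref{prop-extend} give models $P_n$ on $X_n$ together with isomorphisms $P_{n+1}\otimes\Os(X_n)\cong P_n$. They define a torsion free coherent sheaf $\mathcal P$ of right $\Ac^0$-modules on $X$, of rank $r\delta$. Then $V=\mathcal P(X)\otimes_{\Os(X)}F$ is a right $\Delta$-module.

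By Kiehl's theorem there are $r\delta$ global sections which form a basis of $P_1\otimes F_1$. They form a basis of every $P_n\otimes F_n$. The coordinates of any global section in this basis lie in $\bigcap_nF_n=F$. Hence $\dim_FV=r\delta$. Since $\Delta$ is a division algebra, $\delta^2$ divides $\dim_FV$, and so $\delta$ divides $r$. The period always divides the index, so $\delta=r$.
\end{proof}

\subsection{Cohomological dimension}
We return to the general case, in which $K$ is finite over $\Q_p$ or algebraically closed. The fields we have studied are stable under finite extension.

\begin{lem}\label{lem-finite}
Every finite extension $L/F$ is the field of meromorphic functions on a connected normal quasi-Stein surface over $K$.
\end{lem}
\begin{proof}
Write $L=F[Z]/(P)$ with $P\in\Os(X)[Z]$ monic, and let $D$ be the discriminant of $P$. Let $Y$ be the normalization of the hypersurface $P=0$ in $X\times\mathbb A^1$. It is finite over $X$, hence quasi-Stein. Its ring of functions over $X_n$ is the integral closure of $\Os(X_n)$ in $F_n[Z]/(P)$. Passing to the limit over $n$ we get
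\[\Os(X)[Z]/(P)\subseteq\Os(Y)\subseteq D^{-1}\Os(X)[Z]/(P).\]
So $\Os(Y)$ is a domain with field of fractions $L$.
\end{proof}

\begin{prop}
The cohomological $2$-dimension of $F$ is $4$ if $K$ is finite over $\Q_p$, and $2$ if $K$ is algebraically closed.
\end{prop}
\begin{proof}
Write $2h=2^c$. By V. Voevodsky's theorem \cite{Voevodsky}, the group $H^i(L,\Z/2)$ of a field $L$ of characteristic zero is the $i$-th Milnor $K$-group modulo $2$. A symbol in this group vanishes exactly when the associated Pfister form is isotropic, cf. \cite{Lam}, Ch. X. So Lemma \ref{lem-lower} gives $H^c(F,\Z/2)\neq0$. Thm. \ref{thm-u} and Lemma \ref{lem-finite} give $H^{c+1}(L,\Z/2)=0$ for all finite extensions $L/F$. Passing to the fixed field of a Sylow $2$-subgroup of the absolute Galois group proves the assertion.
\end{proof}

Remark: We have used the dimension of $X$ in two places. Prop. \ref{prop-alg} needs that a normal curve is smooth. Lemma \ref{lem-interpol} lets us impose congruences only at finitely many points, and on a surface this covers every locus of codimension two. We obtain no result in dimension three or more. We also leave open the cohomological $\ell$-dimension of $F$ for odd $\ell$, and the optimal period-index bound when $K$ is finite over $\Q_p$.

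\end{document}
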